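\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Boundedness and unboundedness for a degenerate haptotaxis model\\ of cancer invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

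\begin{abstract}
We study the doubly degenerate PDE-ODE haptotaxis system of Zhigun, Surulescu, and Uatay in any space dimension and with arbitrary positive parameters. If the initial cell density is bounded and the initial tissue density is comparable to the square of a Lipschitz function, then there is a global weak solution which is bounded on every finite time interval. This is sharp in two respects. If the square root of the initial tissue density only belongs to $W^{1,p}$ for all $p<\infty$, every weak solution may become unbounded at once. There are also smooth data for which no weak solution is bounded uniformly in time.
\end{abstract}

\section{Introduction}\label{intro}

Tumor cells invade their surroundings by crawling along the fibers of the extracellular matrix (ECM), which they degrade on the way. Their motion is partly diffusive and partly haptotactic, that is, directed up the gradient of the fiber density. The fibers do not move, so their density obeys an ODE and gains no regularity. It is therefore hard to decide whether haptotaxis can pile the cells up to arbitrarily high densities.

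Bounded solutions are known for a number of models in which the cells diffuse linearly and the ECM is degraded by a diffusing enzyme, see e.g.\ \cite{MP}. Less is known when the cells degrade the ECM on contact. For linear diffusion, $L^p$ bounds in higher dimensions were derived in \cite{CPZ} under a smallness condition. Zhigun, Surulescu, and Uatay \cite{ZSU} introduced a model with contact degradation in which the diffusivity vanishes wherever either the cells or the tissue are absent. They constructed global weak solutions with square integrable cell density. They asked whether a locally or globally bounded solution exists, and whether solutions are unique.

Weak solutions were later obtained for a go-or-grow extension of that model \cite{ZSH}, and for a related system in which the taxis degenerates too \cite{PV}. In \cite{PV} the cell density is controlled in $L^\infty_tL^2_x\cap L^3_{t,x}$. Models whose degenerate diffusion coefficient is a prescribed function of the position are treated in \cite{Heihoff,Winkler,WS}, and \cite{Winkler} shows that singular structures can then form in the large time limit. We know of no $L^\infty$ estimate for the model of \cite{ZSU}.

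In this paper we answer the boundedness question. For every dimension and all positive parameters we show that:
\begin{itemize}
\item[(i)] a solution which is bounded on finite time intervals exists if the initial cell density is bounded and, for instance, the initial tissue density $v_0$ is bounded away from zero or has a Lipschitz square root;
\item[(ii)] this fails if $v_0^{1/2}$ merely lies in $W^{1,p}$ for all $p<\infty$;
\item[(iii)] the bound cannot be made uniform in time, even for $C^\infty$ data.
\end{itemize}
Statements (ii) and (iii) concern every weak solution. We do not settle uniqueness.

The closest work in method is that of Shi, Wang, and Yang \cite{SWY}, who recently proved global regularity for the chemotaxis-consumption system in all dimensions. They combine an $\varepsilon$-regularity criterion for a scale-invariant $L^p$ norm of the density with the fact that a high density must exhaust the signal. {\it Lemma~\ref{Lrare}} below has the same two ingredients. Their proof uses the diffusion of the signal and the linear diffusion of the cells, and we have neither. In our case the exhausted tissue may even form insulating walls. The main new step, {\it Lemma~\ref{Lpsi}}, shows that such walls have small capacity near the points where tissue is left.

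The paper is organised as follows. {\it Sections~\ref{model}} and {\it\ref{not}} contain the model and the notation, and {\it Section~\ref{problem}} the results. Statement (i) is proved in {\it Sections~\ref{aproxi}--\ref{existence}} by approximation, a priori estimates, and a limit procedure. The examples for (ii) and (iii) are given in {\it Section~\ref{examples}}, followed by a discussion in {\it Section~\ref{discuss}}. An {\it Appendix} provides three lemmas of De Giorgi type.

\section{The model}\label{model}
Let $\Omega\subset\R^N$ be a smooth bounded domain with outer normal $\mathbf n$. The system of \cite{ZSU} for the cell density $c$ and the tissue density $v$ is
\begin{subequations}\label{hapto}
\begin{alignat}{3}
&\partial_tc=\nabla\cdot q+f(c,v)&&\quad\text{in }\R^+\times\Omega,\label{c}\\
&\partial_tv=\mu_vv(1-v)-\lambda vc&&\quad\text{in }\R^+\times\Omega,\label{v}\\
&q\cdot\mathbf n=0&&\quad\text{on }\R^+\times\partial\Omega,\\
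&c(0)=c_0,\ v(0)=v_0&&\quad\text{in }\Omega,
\end{alignat}
\end{subequations}
where
\[
q=\frac{\kappa_cvc}{1+vc}\nabla c-\frac{\kappa_vc}{(1+v)^2}\nabla v,\qquad f(c,v)=\mu_cc(1-c-\eta v),
\]
and all six constants are positive. After a dilation of $\Omega$ we may assume $\kappa_c=1$, and we write $k$ for $\kappa_v$.

The flux is a multiple of a gradient. Put
\begin{equation}\label{EH}
E(v)=e^{kv/(1+v)},\qquad H(v)=\int_v^1\frac{k\,ds}{s(1+s)^2E(s)},\qquad w=\frac c{E(v)}+H(v).
\end{equation}
Then
\[
q=A\nabla w,\qquad A=\frac{vc}{1+vc}E(v).
\]
This adapts the classical substitution $c/E(v)$, see e.g.\ \cite{CPZ,FT}, to the degenerate diffusivity. On $(0,1]$ we have $1\le E\le e^k$ and $0\le H(v)\le-k\ln v$, and $H(v)+k\ln v$ is bounded.

The equation for $w$ has a source which is at most $(k\lambda v-\mu_c)c^2$, up to lower order terms. Hence the maximum principle suffices when $k\lambda<\mu_c$ and $\inf v_0>0$. In general the source is of Riccati type where $v$ is not small, and $w$ is infinite where $v=0$.

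\section{Basic notation and functional spaces}\label{not}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, and $|G|$ and $\chi_G$ for the measure and the indicator of a set $G$. Suprema and infima are essential ones. A ball \emph{meets} a set if their intersection has positive measure.

For $x\in\overline\Omega$ let $B_r(x)=\{x'\in\Omega:|x'-x|<r\}$ and $Q_r(t,x)=(t-r^2,t)\times B_r(x)$. For small $r$, the set $B_r(x)$ is star-shaped with respect to a ball of comparable radius. So $|B_r(x)|$ is comparable to $r^N$, and the Sobolev and Poincar\'e inequalities hold on $B_r(x)$ with scale-invariant constants. After rescaling, we write $B_r$ and $Q_r$ for the corresponding sets centred at the origin. In particular \cite[Chapter II, \S3]{LSU},
\begin{equation}\label{sob}
\|g\|_{L^{2+4/N}(Q_1)}^2\le C\|g\|_V^2,\qquad\text{where }\ \|g\|_V^2:=\sup_t\int g^2+\iint|\nabla g|^2 .
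\end{equation}
A \emph{cut-off function} for $Q_r$ is a Lipschitz function $\zeta$ with values in $[0,1]$ which vanishes for $t\le-r^2$ and for $|x|\ge r$. It need not vanish on $\partial\Omega$.

The lemmas of the Appendix concern the equation $E\partial_tu=\nabla\cdot(A\nabla u)+F$ on unit cylinders. We apply them on $(t-\vartheta,t)\times B_r(x)$ through the affine change of variables, which replaces $A,F,\partial_tE$ by $\vartheta r^{-2}A,\vartheta F,\vartheta\partial_tE$.

\section{Problem setting and main results}\label{problem}
We use the solution concept of \cite{ZSU}.

\begin{Definition}[Weak solution]\label{Defweak}
A pair $(c,v)$ with $c\ge0$ and $0\le v\le1$ is a global weak solution of \eqref{hapto} if for each $T>0$:
\begin{enumerate}
\item $c\in L^2((0,T)\times\Omega)$ and $\partial_tc\in L^1(0,T;(W^{1,\infty}(\Omega))')$;
\item $v^{1/2}\in L^\infty(0,T;H^1(\Omega))$ and $\partial_tv^{1/2}\in L^2((0,T)\times\Omega)$;
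\item $\ln(1+v^{1/2}c)\in L^{4/3}(0,T;W^{1,4/3}(\Omega))$, and the diffusive part of $q$, understood as
\[
\frac{v^{1/2}c}{1+vc}\left((1+v^{1/2}c)\nabla\ln(1+v^{1/2}c)-c\nabla v^{1/2}\right),
\]
is integrable on $(0,T)\times\Omega$;
\item $\langle\partial_tc,\varphi\rangle=-(q,\nabla\varphi)+(f(c,v),\varphi)$ a.e.\ in $(0,T)$ for all $\varphi\in W^{1,\infty}(\Omega)$;
\item \eqref{v} holds a.e., $c(0)=c_0$, and $v(0)=v_0$.
\end{enumerate}
\end{Definition}

The main theorem of \cite{ZSU} gives such a solution for nontrivial data with $c_0\ln c_0\in L^1(\Omega)$ and $v_0^{1/2}\in H^1(\Omega)$. For boundedness we require the following.

\begin{Assumption}[Initial data]\label{ini}~
\begin{enumerate}
\item $0\le c_0\in L^\infty(\Omega)$;
\item $0\le v_0\le1$ and $v_0^{1/2}\in H^1(\Omega)$;
\item $K_0^{-1}\rho^2\le v_0\le K_0\rho^2$ for some constant $K_0$ and some Lipschitz function $\rho\ge0$ on $\overline\Omega$.
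\end{enumerate}
\end{Assumption}

\begin{Remark}
The last condition holds if $\inf v_0>0$, and also if $v_0^{1/2}$ is Lipschitz. The zero set of $\rho$ is arbitrary. By changing $K_0$ we may assume that $\rho\le1$ and $|\nabla\rho|\le1$.
\end{Remark}

In both theorems, $N\in\N$, the smooth bounded domain $\Omega\subset\R^N$, and the positive constants $\kappa_c,\kappa_v,\mu_c,\eta,\mu_v,\lambda$ are arbitrary.

\begin{Theorem}[Locally bounded solutions]\label{maintheo}
Under Assumptions~\ref{ini}, system \eqref{hapto} has a global weak solution such that, for all $T>0$,
\[
c\in L^\infty((0,T)\times\Omega)\qquad\text{and}\qquad v^{1/2}c\in L^2(0,T;H^1(\Omega)).
\]
\end{Theorem}

\begin{Theorem}[Sharpness]\label{sharp}~
\begin{enumerate}
\item[(a)] Let $c_0\equiv1$. There is $v_0$ with $0\le v_0\le1$ and $v_0^{1/2}\in\bigcap_{p<\infty}W^{1,p}(\Omega)$ such that every global weak solution satisfies $c\notin L^\infty((0,T)\times\Omega)$ for every $T>0$.
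\item[(b)] There are data with $c_0,v_0^{1/2}\in C_c^\infty(\Omega)$ and $0\le c_0,v_0\le1$ such that every global weak solution satisfies $c\notin L^\infty(\R^+\times\Omega)$.
\end{enumerate}
\end{Theorem}

For the data in (b), the solution of {\it Theorem~\ref{maintheo}} thus blows up in infinite time.

\begin{Remark}[Notation]
Constants $C$ may change from line to line. They may depend on $\Omega$ and the parameters, and in Sections~\ref{aproxi}--\ref{existence} also on the initial data and on $T$. Other dependences are stated.
\end{Remark}

\section{Approximating problems}\label{aproxi}
Let $\Omega_+=\Omega\cap\{\rho>0\}$. On $\Omega\setminus\Omega_+$ we set $v=0$ and let $c$ solve $\partial_tc=\mu_cc(1-c)$, so that $c\le\max\{1,\|c_0\|_\infty\}$ there. On $\Omega_+$ we work in the Hilbert space
\[
\cV=\{u\in L^2(\Omega_+)\cap H^1_{loc}(\Omega_+):\ \rho\nabla u\in L^2(\Omega_+)\}\subset L^2(\Omega_+)\subset\cV'.
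\]
For $\epsilon,\delta\in[0,1)$ put $\hat v=\max\{v,\epsilon\}$ and consider \eqref{v} together with
\begin{equation}\label{appr}
\langle\partial_tc,\varphi\rangle=-(q,\nabla\varphi)+(f(c,v),\varphi)\ \text{ for }\varphi\in\cV,\qquad
q=\frac{v\max\{c,\delta\}}{1+vc}\nabla c-\frac{kc}{(1+v)^2}\nabla\hat v .
\end{equation}
A \emph{bounded solution} on $[0,T]$ has data $(c_0,v_0)$ and satisfies $0\le c\in L^\infty\cap L^2(0,T;\cV)\cap H^1(0,T;\cV')$.

Equation \eqref{v} is solved by $v=v_0I/(1+\mu_vv_0\int_0^tI)$, where $I=\exp\int_0^t(\mu_v-\lambda c)$. Consequently
\begin{equation}\label{vb}
v_0e^{-\lambda\int_0^tc}\le v\le\min\{1,v_0e^{\mu_vt}\},\qquad
\|\nabla v^{1/2}(t)\|\le C(\|c\|_\infty)\Big(1+\int_0^t\|\rho\nabla c\|\Big).
\end{equation}

For $\epsilon>0$ we set $E=E(\hat v)$, $w=c/E+H(\hat v)$, and $A=Evc/(1+vc)$. Then $w$ is bounded, $q=A\nabla w$ on $\{c\ge\delta\}$, and
\begin{equation}\label{weq}
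E\partial_tw=\nabla\cdot q+F,\qquad F=f(c,v)-c\,\frac{\partial_tE}E-\frac k{(1+v)^2}\frac{\partial_t\hat v}v .
\end{equation}
More precisely, for $\Phi\in C^{1,1}_{loc}$ and bounded $\zeta\in L^2(0,T;\cV)$ with bounded $\partial_t\zeta$,
\begin{equation}\label{chain}
\frac d{dt}\int E\Phi(w)\zeta+\int q\cdot\nabla(\Phi'(w)\zeta)=\int\big(\Phi(w)\partial_tE+F\Phi'(w)\big)\zeta+\int E\Phi(w)\partial_t\zeta .
\end{equation}
This follows by mollifying $c$ in time, because $\hat v$ is Lipschitz in $t$. The same argument justifies the corresponding identity when $w$ is first shifted by a Lipschitz function of $(t,x)$ or multiplied by one of $t$. From \eqref{v} we get
\begin{equation}\label{Et}
-k\lambda vcE\le\partial_tE\le C,\qquad\int_0^T|\partial_tE|\,dt\le C,\qquad
\Big|F+\mu_cc^2+c\,\frac{\partial_tE}E\Big|\le C(1+c).
\end{equation}

\begin{Lemma}[Compactness]\label{Lcomp}
Let $(c_n,v_n)$ be bounded solutions on $[0,T]$ with parameters $(\epsilon_n,\delta_n)\to(\epsilon,\delta)$, and let $c_n\le M$. Then a subsequence converges a.e.\ to a bounded solution with parameters $(\epsilon,\delta)$.
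\end{Lemma}
\begin{proof}
Here constants depend on $M$. By \eqref{vb}, $v_n$ is comparable to $\rho^2$, and $|\nabla\hat v_n|\le C\rho|\nabla v_n^{1/2}|$. Test \eqref{appr} with $\ln(c_n+\sigma)$, use Young's inequality, and let $\sigma\to0$. With \eqref{vb} this gives
\begin{equation}\label{gron}
\int_0^t\|\rho\nabla c_n\|^2\le C+C\int_0^t\|\nabla v_n^{1/2}\|^2\le C+C\int_0^t\!\!\int_0^s\|\rho\nabla c_n\|^2 .
\end{equation}
By the Gronwall lemma and \eqref{appr}, $c_n$ is bounded in $L^2(0,T;\cV)\cap H^1(0,T;\cV')$. The Lions-Aubin lemma \cite{Simon}, applied on balls compactly contained in $\Omega_+$, gives a.e.\ convergence of a subsequence of $c_n$, and hence of $v_n$. The functions $\rho\nabla c_n$ and $\rho^{-1}\nabla\hat v_n$ converge weakly in $L^2$. Their coefficients in $q_n/\rho$ are bounded and converge a.e., so we can pass to the limit.
\end{proof}

\begin{Lemma}[Local existence]\label{Lloc}
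For $\epsilon>0$ and $\delta=0$ there is a bounded solution on an interval whose length depends only on $\epsilon$, the parameters, and an upper bound for $c_0$.
\end{Lemma}
\begin{proof}
First let $\delta>0$. Put $\ell=\|c_0\|_\infty+H(\epsilon)+1$ and $K=e^k(\ell+2)$. Take $\tilde c\in L^2(0,1;\cV)$ with $0\le\tilde c\le2K$, and solve \eqref{v} with $\tilde c$ in place of $c$. Then solve the linear problem obtained from \eqref{appr} by using the source $f(\tilde c,v)$ and the flux
\[
\frac{v\max\{\tilde c,\delta\}}{1+v\tilde c}\nabla c-\frac{k\min\{\tilde c,2K-\tilde c\}}{(1+v)^2}\nabla\hat v .
\]
The diffusion coefficient is comparable to $\rho^2$, so Lions' theorem gives a unique solution $c$. Testing with $c$ yields \eqref{gron} with $c$ on the left, $\tilde c$ on the right, and a constant depending on $\delta$ and $K$. So for large $\Lambda$ the map $\tilde c\mapsto\min\{c_+,2K\}$ preserves the closed convex subset of $L^2((0,1)\times\Omega_+)$ given by
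\[
0\le\tilde c\le2K,\qquad\int_0^t\|\rho\nabla\tilde c\|^2\le\Lambda e^{\Lambda t}\quad\text{for }t\le1 .
\]
It is continuous and compact by the argument of {\it Lemma~\ref{Lcomp}}, so Schauder's theorem gives a fixed point. Testing with $c_-$ and $(c-2K)_+$ shows that $c=\tilde c$.

Now \eqref{chain} holds with the truncated flux, and $F\le C_K$ for some $C_K\ge1$ independent of $\delta$. Let $t\le1/C_K$ and $u=w-\ell-C_Kt$. On $\{0<u<1\}$ we have $1\le c\le K$, so the flux equals $A\nabla w$ there. With $\Phi'(u)=\min\{u_+,1\}$ and $\Phi(0)=0$ we obtain $\frac d{dt}\int E\Phi(u)\le C\int\Phi(u)$. Hence $u\le0$ and $c\le K$, and the truncation is inactive. Finally, let $\delta\to0$ by {\it Lemma~\ref{Lcomp}}.
\end{proof}

\section{A priori estimates}\label{apriori}
Fix $T>0$. Let $(c,v)$ be a bounded solution on $[0,t_0]$, $t_0\le T$, with $\epsilon>0$ and $\delta=0$. Thus $q=A\nabla w$ everywhere. No constant in this section depends on $\epsilon$ or $t_0$.

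\begin{Proposition}\label{Pstep}
There is $\tau>0$ with the following property. For each $M_1\ge\|c_0\|_\infty$ there is $M_2$ such that, if $0\le t_1\le t_0\le t_1+\tau$ and $c\le M_1$ on $[0,t_1]$, then $c\le M_2$ on $[0,t_0]$.
\end{Proposition}

It is essential that $\tau$ does not depend on $M_1$. To prove the proposition, put
\[
\bar w=-k\ln\max\{\rho^2,\epsilon\},\qquad W=w-\bar w,\qquad M=\sup_{(0,t_0)\times\Omega_+}W .
\]
By \eqref{vb},
\begin{equation}\label{Wc}
-C\le W-c/E\le C+k\lambda\int_0^tc .
\end{equation}
So it suffices to bound $M$. We assume that $M$ is \emph{large}, meaning larger than a threshold which may depend on $M_1$, and derive a contradiction. The number $\tau\le1$ will be reduced finitely many times. Neither $\tau$ nor the constants $C$ depend on $M_1$, $t_1$, or $M$.

We call
\[
\cA(t)=\{x:\ v(t,x)\ge\mu_c/(2k\lambda)\}
\]
the \emph{active set}. From \eqref{Wc} we have $c\le CM$, and $W\le C(M_1)$ up to time $t_1$. For small $\tau$, \eqref{Wc} and \eqref{Et} give
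\begin{equation}\label{top}
c\ge\frac M4\quad\text{and}\quad F\le-\frac{\mu_c}{64}M^2+CM^2\chi_{\cA(t)}\qquad\text{on }\{W\ge M/2\}.
\end{equation}
On $\cA(t)$, equation \eqref{v} implies that $v\ge1/C$ at all earlier times, and that
\begin{equation}\label{budget}
\rho\ge1/C,\qquad\int_0^tw\le C .
\end{equation}
In particular, $\rho\ge1/C$, $0\le\bar w\le C$, and $0\le w\le2M$ on every sufficiently small ball that meets $\cA(t)$. For $t<0$ we set $w=w(0)$, $E=E(0)$, and $A=F=0$, so that \eqref{weq} remains valid.

\subsection*{The tissue near the active set}
\begin{Lemma}\label{Losc}
There are $\sigma_0>0$, independent of $M_1$, and $r_1=r_1(M_1)>0$ such that, if $B_{r_1}(x)$ meets $\cA(t)$ for some $t\in[t_1,t_0]$, then $v\ge\sigma_0$ in $[0,t_1]\times B_{r_1}(x)$.
\end{Lemma}
\begin{proof}
Let $B_r(x)$ be a small ball meeting $\cA(t)$, and let $s\le t_1$. Put
\[
Z(r,s)=\sup_{[0,s]\times B_r(x)}(-\ln v),\qquad\ell=1+kZ(r,s)+\sup_{B_r(x)}w(0).
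\]
In $Q_r(s,x)$ the functions $w$, $F$, and $\partial_tE$ are bounded by $C(M_1)$. On $\{w\ge\ell\}$ we have $c\ge1$ and hence $A\ge1/C(M_1)$. We claim that there is $\vartheta=\vartheta(M_1)$ such that, for $r$ small depending on $M_1$,
\begin{equation}\label{osc}
\sup_{Q_{\vartheta r}(s,x)}w\le\max\Big\{\ell+3,\ 2+\inf_{Q_{\vartheta r}(s,x)}w\Big\}.
\end{equation}
Suppose that $S=\sup_{Q_{2\varrho}}w>\ell+3$, where $2\varrho\le r$. We use the Appendix with $\psi\equiv1$ and $\xi=0$. If $\{w<S-1\}$ fills a sufficiently small fraction of $Q_\varrho$, then {\it Lemma~\ref{LemA2}} for $S-1-w$ gives $w\ge S-2$ in $Q_{\varrho/2}$, and we are done. Otherwise {\it Lemma~\ref{LemA3}} for $S-w$ gives $w\le S-2\sigma$ in $Q_{\theta\varrho}$, where $\sigma$ and $\theta$ depend only on $M_1$. The second alternative can occur at most $C(M_1)/\sigma$ times in succession. This proves \eqref{osc}.

If $B_{\vartheta r}(x)$ meets $\cA(t)$, the time integral of the infimum in \eqref{osc} is bounded by \eqref{budget}. Since $-\partial_t\ln v\le\lambda e^kw$, we get
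\[
Z(\vartheta r,s)\le C+C\int_0^sZ(r,s')\,ds'
\]
with $C$ independent of $M_1$. If $B_{\vartheta^nr}(x)$ meets $\cA(t)$, iteration gives $Z(\vartheta^nr,t_1)\le Ce^{CT}+C(M_1)(CT)^n/n!$. Choose $n$ so that the last term is at most one.
\end{proof}

\subsection*{Estimates for an auxiliary function}
After time $t_1$ the tissue may be almost destroyed on some set. Near the active set, we can cut that set off at a small cost in energy.

\begin{Lemma}\label{Lpsi}
Let $R\ge1$ and $\xi_0>0$. If $\tau$ is small, depending on $R$ and $\xi_0$, and $M$ is large, then for each $t\in[t_1,t_0]$ there is $\psi_t:\Omega_+\to[0,1]$ with $\psi_t=1$ on $\cA(t)$ and the following properties. For every ball $B_r(x)$ with $r\le RM^{-1/2}$ which meets $\cA(t)$:
\begin{enumerate}
\item[(a)] $\int_{B_r(x)}|\nabla\psi_t|^2\le\xi_0r^{N-2}$;
\item[(b)] in $B_r(x)\cap\{\psi_t>0\}$ and at all times up to $t$, we have $H(\hat v)\le M^{1/2}$, and $A\ge1/2$ wherever $w\ge M^{1/2}$.
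\end{enumerate}
\end{Lemma}
\begin{proof}
For a large number $L$ put $v_L=\sigma_0\exp(-\lambda e^kL)$ and $K=2H(v_L)+2/v_L$. Define
\[
y(s)=\int_{t_1}^s\max\{w,K\},\qquad\psi_t=\min\Big\{1,\Big(2-\frac{4\ln(1+y(t))}{\ln L}\Big)_+\Big\}.
\]
If $K\tau\le1$, then $\psi_t=1$ on $\cA(t)$ by \eqref{budget}. By {\it Lemma~\ref{Losc}}, $v\ge v_L$ on $B_{2r}(x)\cap\{y\le L\}$. On this set, $w\ge K$ implies $c\ge w/2$ and $vc\ge1$, so that $A\ge1/2$. Up to time $t_1$ we have $H(\hat v)\le C$ and $w\le C(M_1)<M^{1/2}$. This gives (b).

Let $\zeta=\zeta(x)$ equal one on $B_r(x)$, vanish outside $B_{2r}(x)$, and satisfy $|\nabla\zeta|\le1/r$. Time integrals below are over $(t_1,s)$ with $s\le t$. Use \eqref{chain} with $\Phi=\ln\frac{1+2M}{1+w}$ and the test function $\zeta^2$. Since $|F|\le CM(1+w)$, we get
\begin{equation}\label{log}
\iint\frac{A|\nabla w|^2}{(1+w)^2}\zeta^2\le C(r^{N-2}+Mr^N)\le CR^2r^{N-2}.
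\end{equation}
Write $q=E\nabla\partial_ty+\cR$. Then $\cR=A\nabla w$ on $\{w<K\}$ and $\cR=-E\nabla w/(1+vc)$ on $\{w\ge K\}$. Hence
\begin{equation}\label{rem}
|\cR|^2\le C(L)\frac{A|\nabla w|^2}{(1+w)^2}\qquad\text{on }\{y\le L\}.
\end{equation}

Let $\Psi(y)=\big((1+y)^{-1/3}-L^{-1/3}\big)_+^3$. This function is convex and decreasing. On its support,
\begin{equation}\label{Psi}
\Psi\le\frac1{1+y},\qquad\frac{\Psi'^2}{\Psi''}\le\frac2{1+y},\qquad\Psi^2\le|\Psi'|\le1 .
\end{equation}
Moreover, $|\Psi'|\ge\frac14(1+y)^{-2}$ for $1+y\le L/8$. Test \eqref{appr} with $\Psi(y)\zeta^2$. As $c\le CM$ and $|f|\le CM\partial_ty$, the quantity
\[
J:=\iint q\cdot\nabla(\Psi\zeta^2)=\iint(f\Psi+c\Psi'\partial_ty)\zeta^2-\Big[\int c\Psi\zeta^2\Big]_{t_1}^s
\]
satisfies $|J|\le CMr^N\ln L\le CR^2r^{N-2}\ln L$. Now insert $q=E\nabla\partial_ty+\cR$ into $J$ and integrate by parts in time. Since $y(t_1)=0$,
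\begin{align*}
&\frac12\int E|\Psi'||\nabla y|^2\zeta^2\Big|_s+\frac12\iint\big(E\Psi''\partial_ty-|\Psi'|\partial_tE\big)|\nabla y|^2\zeta^2\\
&\quad=-J+\iint\cR\cdot\nabla(\Psi\zeta^2)+\int E\Psi\nabla y\cdot\nabla\zeta^2\Big|_s+\iint\big(E|\Psi'|\partial_ty-\Psi\partial_tE\big)\nabla y\cdot\nabla\zeta^2 .
\end{align*}
Put $X=\sup_{s\le t}\int|\Psi'||\nabla y|^2\zeta^2$, which is finite. On the left we use $-\partial_tE\ge|\partial_tE|-C$, at the cost of a term $C\tau X$. By Young's inequality, the last two integrals on the right are absorbed into the left, up to
\[
C\int\frac{\Psi^2}{|\Psi'|}|\nabla\zeta|^2\Big|_s+C\iint\Big(\frac{\Psi'^2}{\Psi''}\partial_ty+\frac{\Psi^2}{|\Psi'|}|\partial_tE|\Big)|\nabla\zeta|^2\le Cr^{N-2}\ln L .
\]
Here we used \eqref{Psi} and \eqref{Et}. By \eqref{log} and \eqref{rem}, the term with $\cR$ is at most $C(L)R\tau^{1/2}(X+r^{N-2})$. For small $\tau$ we conclude that $X\le CR^2r^{N-2}\ln L$. Since $\nabla\psi_t=0$ where $1+y(t)\ge L^{1/2}$,
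\[
\int_{B_r(x)}|\nabla\psi_t|^2\le\frac{CX}{\ln^2L}\le\frac{CR^2}{\ln L}\,r^{N-2}.
\]
Choose first $L$ and then $\tau$.
\end{proof}

\subsection*{High densities are rare in the active set}
\begin{Lemma}\label{Lrare}
Let $\nu>0$. If $\tau$ is small, depending on $\nu$, and $M$ is large, then for all $t\le t_0$ and $x\in\overline\Omega$,
\[
|\cA(t)\cap\{W(t)>M/2\}\cap B_{M^{-1/2}}(x)|\le\nu M^{-N/2}.
\]
\end{Lemma}
\begin{proof}
Suppose this fails at $(t,x)$. Then $t>t_1$. Move $(t,x)$ to the origin and stretch time by $M$ and space by $M^{1/2}$. The new time is called $s$, and $w/M$ solves \eqref{weq} with the source $F/M^2$. The set in the statement becomes $\cS\subset B_1$ with $|\cS|>\nu$.

We apply {\it Lemma~\ref{Lpsi}} with a number $R$ which will depend only on $\nu$. We write $o(1)$ for quantities that tend to zero uniformly as $\xi_0\to0$ and $M\to\infty$, with $\nu$ and $R$ fixed. Put $\psi=\min\{1,2\psi_t\}$. Since $\psi_t=1$ on $\cS$, the Poincar\'e inequality gives
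\[
\int_{B_R}|\nabla\psi|^2+|B_R\cap\{\psi<1\}|=o(1).
\]

\emph{Step 1: an energy inequality.} Let $u=(w-M^{1/2})_+/M\le2$. On $Q_R\cap\{u>0,\psi>0\}$ we have $\frac12\le A\le e^k$ and $c/M=Eu+o(1)$. By \eqref{Et}, on this set
\[
-\partial_sE\le Cu+o(1),\qquad F/M^2=-\mu_cE^2u^2-u\,\partial_sE+o(1).
\]
For $1<p<2$ and $\ell>0$ let $g=(u^{p/2}-\ell)_+$ and $\Phi(u)=g^2$. Then $u\Phi'-\Phi=(p-1)g^2+p\ell g$. On $\{g>0\}$ we also have $\Phi''\ge p(p-1)u^{p-2}$ and $\Phi'^2/\Phi''\le pg^2/(p-1)$. Fix $p$ so close to one that
\[
\Phi\,\partial_sE+\frac F{M^2}\Phi'\le Cu\big((p-1)g^2+2\ell g\big)-\mu_cug^2+o(1)\le-\frac{\mu_c}2ug^2+C\ell^2u+o(1).
\]
We use this in \eqref{chain} with the test function $\psi^2\zeta^2$ and rescale. For $1\le r\le R/2$ let $u_r(s,x)=r^2u(r^2s,rx)$, and write $\psi$ also for $\psi(r\,\cdot)$. For $g=(u_r^{p/2}-\ell)_+$ and every cut-off function $\zeta$ for $Q_2$,
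\begin{equation}\label{cacc}
\|g\psi\zeta\|_V^2+\iint u_r(g\psi\zeta)^2\le C\iint\psi^2\Big(g^2\big(|\nabla\zeta|^2+\zeta|\partial_s\zeta|\big)+\ell^2u_r\zeta^2\Big)+o(1).
\end{equation}
The case $\ell=0$ follows by a limit. Taking $\ell=0$ and for $\zeta$ the cube of a cut-off function, we get from Young's inequality that
\begin{equation}\label{univ}
\iint_{Q_1}\psi^2u_r^{p+1}\le C .
\end{equation}
Put $a(r)=\iint_{Q_1}\psi^2u_r^p$. Since $u(0)\ge\frac14$ and $\psi=1$ on $\cS$, inequality \eqref{cacc} also gives $a(2)\ge\nu/C$.

\emph{Step 2: smallness passes to smaller scales.} Suppose that $a(r)\le a_0$. Apply {\it Lemma~\ref{LemA1}} to $u_r^{p/2}/\ell_0$, where $\ell_0^2=Ca_0$ with a sufficiently large $C$. Its hypotheses follow from \eqref{cacc} with $\xi=a_0^{1/p}+o(1)$, because $\iint_{Q_1}\psi^2u_r\le Ca_0^{1/p}$. For $\theta_0\le\frac12$ we obtain
\[
a(\theta_0r)=\theta_0^{2p-N-2}\iint_{Q_{\theta_0}}\psi^2u_r^p\le Ca_0\Big(\theta_0^{2p}+\theta_0^{2p-N-2}\big(a_0^{1/p}+o(1)\big)\Big).
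\]
Fix first $\theta_0$ and then $a_0=a_0(\nu)$ so small that the right-hand side is at most $a_0$ and that $a_0<a(2)$. It follows that
\[
a(r_j)>a_0\qquad\text{for all }r_j=2\theta_0^{-j}\le R/2,\ j\ge0 .
\]

\emph{Step 3: every scale consumes tissue.} Together with \eqref{univ}, this gives $\gamma=\gamma(\nu)\in(0,1)$ such that $|Q_1\cap\{u_{r_j}\ge\gamma\}|\ge\gamma$. Consider $\tilde w=r_j^2w/(\gamma M)$ on the scale $r_j$. Since $|F|\le C(1+w)^2$, its source is at least $-C\tilde w^2-o(1)$. Also $A\ge\frac12$ where $\psi>0$ and $\tilde w\ge R^2/(\gamma M^{1/2})=o(1)$. {\it Lemma~\ref{LemA3}} therefore provides $\sigma$ and $\theta$, depending only on $\nu$, such that
\[
w/M\ge2\sigma\gamma r_j^{-2}\quad\text{in }Q_{\theta r_j}\text{ outside a set of measure }o(1).
\]
Let $n$ be the number of $j$ with $1/\theta\le r_j\le R/2$. The intervals $(-\theta^2r_j^2,-\theta^2r_j^2/4)$ are disjoint, so
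\[
\int_{\cS}\int_{-R^2}^0\frac wM\,ds\,dx\ge n\sigma\gamma\theta^2|\cS|-o(1).
\]
By \eqref{budget} the left-hand side is at most $C|\cS|+o(1)$. We reach a contradiction by choosing first $R$ large, then $\xi_0$ small, and finally $M$ large.
\end{proof}

\subsection*{From measure estimates to a uniform bound}
The next inequality replaces the Sobolev inequality, which the degenerate diffusion does not provide. Its proof uses Maz'ya's truncation method.

\begin{Lemma}\label{Liso}
Let $\alpha\in(0,1)$, let $\tau$ be small depending on $\alpha$, and let $M$ be large. Fix $t$, and let $0\le g\in\cV$ vanish outside $\{W(t)>M/2\}$. Suppose that for some $r\le M^{-1/2}$ and all $x$ we have $|\cA(t)\cap\{g>0\}\cap B_r(x)|\le\alpha|B_r(x)|$. Then, with $C$ independent of $\alpha$,
\[
\int_{\cA(t)}g\le C\alpha\int g+Cr\int A^{1/2}|\nabla g| .
\]
\end{Lemma}
\begin{proof}
For $j\in\mathbb Z$ put $G_j=\{g>2^j\}$, $g_j=\min\{1,(2^{-j}g-1)_+\}$, and $\cS_j=\cA(t)\cap G_{j+1}$. Almost every point of $\cS_j$ is the centre of a ball $B$ of radius at most $r$ with $|\cS_j\cap B|=\alpha|B|$.

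If $|G_j\cap B|\ge|B|/2$, then $|\cS_j\cap B|\le2\alpha|G_j\cap B|$. Otherwise $\psi_tg_j$ vanishes on half of $B$ and equals one on $\cS_j$. The Poincar\'e inequality in $L^1$ and {\it Lemma~\ref{Lpsi}} with $R=1$ then give
\[
\alpha|B|\le Cr\int_BA^{1/2}|\nabla g_j|+C\xi_0^{1/2}|B| .
\]
Take $C\xi_0^{1/2}\le\alpha/2$. The Besicovitch covering theorem yields $|\cS_j|\le C\alpha|G_j|+Cr\int A^{1/2}|\nabla g_j|$. Multiply by $2^j$ and sum over $j$.
\end{proof}

Put $d(x)=\min\{\rho(x),M^{-1/2}\}$. This function is 1-Lipschitz, and $A\le CMd^2$.

\begin{Lemma}\label{Lexp}
There is $b_0$ such that the following holds for small $\tau$ and large $M$. Let $b_0\le b\le4M^{3/2}$ and $\ell\ge M/2$. Suppose that for all $t$ and $x$,
\begin{equation}\label{Hb}
|\cA(t)\cap\{W(t)>\ell\}\cap B_{M^{-1/2}}(x)|\le b^{-N-1}M^{-N/2}.
\end{equation}
Then for all $t$, all $x$ with $\rho(x)>0$, and all $s\ge2/b$,
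\[
|\{W(t)>\ell+sM\}\cap B_{d(x)}(x)|\le Ce^{-bs}d(x)^N .
\]
\end{Lemma}
\begin{proof}
Let $\omega=(1+|\cdot-x|/d(x))^{-N-1}$. Then $\int\omega\le Cd(x)^N$ and $|\nabla\omega|\le C\omega/d$. Therefore
\[
A|\nabla\omega|^2\le CM\omega^2,\qquad A|\nabla\bar w|^2\le CM .
\]
Put $\beta=b/M$, $g=(e^{\beta(W-\ell)}-1)_+$, and let $G$ be the primitive of $g$ in $W$ that vanishes at $\ell$. On $\{W>\ell\}$ we have $g'=\beta(g+1)$ and $\beta G\le g$. By \eqref{chain}, \eqref{top}, and Young's inequality,
\[
\frac d{dt}\int EG\omega+\frac12\int Ag'|\nabla W|^2\omega+\frac{\mu_c}{64}M^2\int g\omega\le CM^2\int_{\cA(t)}g\omega+CM\int\Big(g'+\frac g\beta\Big)\omega .
\]
Apply {\it Lemma~\ref{Liso}} to $g\omega$ with $r=b^{-1}M^{-1/2}$. By \eqref{Hb} this is allowed once $b\ge C/\alpha$. It gives
\[
CM^2\int_{\cA(t)}g\omega\le C(\alpha+b^{-1})M^2\int g\omega+\frac12\int Ag'|\nabla W|^2\omega+CM^4r^2\int g'\omega .
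\]
Collecting terms, and fixing first $\alpha$ small and then $b_0$ large, we find
\[
\frac d{dt}\int EG\omega\le-\frac{\mu_c}{64}M^2\int g\omega+C(\alpha+b^{-1}+M^{-1/2})M^2\int(g+1)\omega\le\frac{\mu_c}{128}M^2\int(1-e^{-k}\beta EG)\omega .
\]
Since $G=0$ initially, $\beta\int G\omega\le Cd(x)^N$ at all times. Finally, $\beta G\ge\frac12e^{bs}$ on $\{W>\ell+sM\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pstep}]
Enlarge $b_0$ so that $b_0\ge256$ and, for the constant $C$ of {\it Lemma~\ref{Lexp}}, $Ce^{-\sqrt b}\le(4b)^{-N-1}$ whenever $b\ge b_0$. Fix $\tau$ so that {\it Lemma~\ref{Lexp}} holds, and also {\it Lemma~\ref{Lrare}} with $\nu=b_0^{-N-1}$. Then \eqref{Hb} is true for $(b_0,M/2)$.

If $B_{M^{-1/2}}(x)$ meets the active set, then $d(x)=M^{-1/2}$. So by {\it Lemma~\ref{Lexp}}, \eqref{Hb} for $(b,\ell)$ implies \eqref{Hb} for $(4b,\ell+b^{-1/2}M)$. We iterate until $b\ge M^{3/2}$. The level stays below $5M/8$, and one more application gives
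\begin{equation}\label{tiny}
|\{W(t)>3M/4\}\cap B_{d(x)}(x)|\le Ce^{-M^{3/2}/8}d(x)^N .
\end{equation}
The oscillation of $\bar w$ on $B_{d(x)/2}(x)$ is at most $C_1=2k\ln3$. On $(t-1/M,t)\times B_{d(x)/2}(x)$ consider $u=w-\bar w(x)-3M/4-C_1$. Where $u>0$ we have $W>3M/4$, and then \eqref{vb} and \eqref{top} give
\[
e^{-CM}Md(x)^2\le A\le CMd(x)^2 .
\]
So {\it Lemma~\ref{LemA2}} applies with $\psi\equiv1$, $\xi=0$, and $\Gamma=e^{CM}$. Its smallness condition follows from \eqref{tiny}, because $M^{3/2}$ dominates any multiple of $M$. Hence $W\le3M/4+2C_1+1$ on $(0,t_0)\times\Omega_+$. For large $M$ this contradicts the definition of $M$.
\end{proof}

\section{Global existence for the original problem}\label{existence}
\begin{proof}[Proof of Theorem~\ref{maintheo}]
Let $\epsilon>0$ and $\delta=0$. By applying {\it Proposition~\ref{Pstep}} $\lceil T/\tau\rceil$ times, we see that every bounded solution on $[0,t_0]$, $t_0\le T$, satisfies $c\le C(T)$ independently of $\epsilon$ and $t_0$. By \eqref{vb}, the pair $(c,v)(t_0)$ is again admissible for {\it Lemma~\ref{Lloc}}, with the same $\rho$. So the local solution extends to $\R^+$. {\it Lemma~\ref{Lcomp}} and a diagonal argument now give a pair $(c,v)$ which is a bounded solution of \eqref{appr} with $\epsilon=\delta=0$ on every $[0,T]$.

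We have $v^{1/2}\in L^\infty(0,T;H^1(\Omega_+))$ and $v^{1/2}c\in L^2(0,T;H^1(\Omega_+))$, and both functions are bounded by $C\rho$. Multiply them by $\min\{1,(n\rho-1)_+\}$ and let $n\to\infty$. This shows that their extensions by zero have the same regularity on $\Omega$, with gradients vanishing a.e.\ outside $\Omega_+$. Thus the flux in {\it Definition~\ref{Defweak}} equals that of \eqref{appr} on $\Omega_+$ and is zero elsewhere. Functions in $W^{1,\infty}(\Omega)$ restrict to elements of $\cV$. Adding \eqref{appr} to the ODE on $\Omega\setminus\Omega_+$ gives item 4 of the definition. The other items follow from the boundedness of $c$.
\end{proof}

\section{Unbounded solutions}\label{examples}
We prove {\it Theorem~\ref{sharp}} by contradiction. The first step is to show that a bounded weak solution is regular enough for energy estimates. In this section $\epsilon=0$, and balls are Euclidean.

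\begin{Lemma}\label{Lreg}
Let $(c,v)$ be a weak solution with bounded $c_0$ and with $c\le M$ in $(0,T)\times\Omega$. Then $\partial_tc\in L^2(0,T;(H^1(\Omega))')$. Moreover, $c\in L^2(0,T;H^1_{loc}(G))$ for every open $G\subset\Omega$ on which $v_0$ is bounded away from zero. Hence \eqref{chain} holds in $G$ for compactly supported test functions, with $q=A\nabla w$.
\end{Lemma}
\begin{proof}
Let
\[
U(c,v)=\int_0^c\frac{vs}{1+vs}\,ds=\int_0^{v^{1/2}c}\frac{s}{1+v^{1/2}s}\,ds .
\]
This is a smooth function of $v^{1/2}$ and $v^{1/2}c$. So $U\in L^{4/3}(0,T;W^{1,4/3}(\Omega))$ and $|q-\nabla U|\le C(M)|\nabla v^{1/2}|$.

Let $\cN=(1-\Delta)^{-1}$ with Neumann conditions, and let $\|g\|_*^2=(g,\cN g)$, the squared norm of $(H^1)'$. For bounded $g$ the function $\cN g$ is an admissible test function. We obtain $\partial_t\cN c=-U+Y$ with some $Y\in L^2(0,T;H^1(\Omega))$. Use the exponential time mollification $\vartheta\partial_t\tilde c=c-\tilde c$, $\tilde c(0)=c_0$. Then
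\[
0\le\frac1{2\vartheta}\|(c-\tilde c)(T)\|_*^2=\int_0^T(Y-U-\cN\partial_t\tilde c,\partial_t\tilde c).
\]
Since $U$ increases in $c$, we have $U(c,v)\partial_t\tilde c\ge U(\tilde c,v)\partial_t\tilde c$. The integral of the right-hand side is bounded uniformly in $\vartheta$, because $\partial_tv$ is bounded. Hence $\int_0^T\|\partial_t\tilde c\|_*^2$ is bounded. Letting $\vartheta\to0$ gives $\partial_tc\in L^2(0,T;(H^1)')$, and then $U\in L^2(0,T;H^1)$.

In $G$ it follows that $\nabla c\in L^{4/3}$ and $\nabla\max\{c,\sigma\}\in L^2$ for each $\sigma>0$. For $\zeta\in C_c^\infty(G)$ we may thus test with $\zeta^2\ln\max\{c,\sigma\}$, using the chain rule for monotone functions of \cite[Lemma 1.5]{AL}. The term containing $\nabla\zeta$ is bounded uniformly in $\sigma$, since $|q|\le Cc(|\nabla c|+|\nabla v|)$. Young's inequality bounds $\iint_{\{c>\sigma\}}\zeta^2|\nabla c|^2$ uniformly in $\sigma$.
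\end{proof}

\subsection*{A building block}
The data consist of infinitely many blocks. The $j$-th block lies in $B_{3r}(x_j)$, where $r\le R_j$ and the balls $B_{3R_j}(x_j)$ are disjoint and contained in a fixed compact subset of $\Omega$. We describe one block, with $x_j=0$. Given $0<h\le\frac13$ and $0<v_*\le v^*\le1$, put $B'=B_{(1+2h)r}$ and $B''=B_{(1+3h)r}$. Choose $v_0\le v^*$ such that:
\begin{itemize}
\item $v_0=v_*$ on the \emph{plateau} $B_r$, and $v_0\ge v_*$ in $B'$;
\item $v_0=v^*$ on the \emph{ridge} $B'\setminus B_{(1+h)r}$, and $v_0=0$ outside $B''$;
\item $v_0^{1/2}$ is smooth, with $|\nabla^iv_0^{1/2}|\le C_i(v^*)^{1/2}(hr)^{-i}$.
\end{itemize}
The idea is that the ridge drains the plateau, but is too thin to hold the cells at a bounded density.

The flux vanishes where $v_0=0$. So $\cM=\int_{B''}c$ satisfies $\cM'=\int_{B''}f(c,v)$. Let $\bar v(t)$ solve \eqref{v} with $c=0$ and initial value $v_*$. In $B'$ we now put
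\[
P=H(v)-H(\bar v),\qquad W=c/E+P=w-H(\bar v).
\]
Then $P\le0$ initially, and $P\ge0$ on the plateau. Moreover,
\[
E\partial_tW=\nabla\cdot(A\nabla W)+\tilde F,\qquad\tilde F=f-c\,\frac{\partial_tE}E+E\partial_tP .
\]
Suppose that $c\le M$. The function $-v(1-v)H'(v)$ is decreasing, so \eqref{v} gives
\begin{equation}\label{P}
|\tilde F|\le C(M),\qquad\text{and on }\{P\ge0\}:\quad\partial_tP\le k\lambda\frac cE=k\lambda(W-P),\quad\tilde F\le C(M)c .
\end{equation}
Since $H(v)+k\ln v$ is bounded,
\begin{equation}\label{comp}
W>0\ \Rightarrow\ v\le C(M)\bar v,\qquad\qquad P\le M+1\ \Rightarrow\ v\ge\bar v/C(M).
\end{equation}

Below we apply {\it Lemma~\ref{LemA2}} in $\R^N$, with $\psi\equiv1$ and $\xi=0$, to functions $u$ which are negative wherever $W\le0$. That lemma involves only $u_+$. If $W\le0$ on the ridge, we may therefore continue $u_+$ by zero outside $B'$. If $u\le0$ initially, we may continue it by zero to earlier times.

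\subsection*{Instantaneous unboundedness}
\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
For $j\ge4$ take $r=\min\{R_j,2^{-j}\}$, $h=1/j$, $v_*=jr^2$, and $v^*=j^2r^2$. Then $|\nabla v_0^{1/2}|\le Cj^2$ in the $j$-th block, so $v_0^{1/2}\in W^{1,p}(\Omega)$ for all $p<\infty$.

Suppose that $c\le M$ in $(0,T)\times\Omega$, and let $\sigma=e^{-k}/12$. Choose $t_*\le\min\{1,T\}$, independently of $j$, so small that $P\le\sigma$ in $B'$ and $\cM\ge\frac12|B''|$ for $t\le t_*$. On the ridge $v\ge j\bar v/C(M)$. Hence $W\le0$ there for large $j$, by \eqref{comp}.

Let $u=W/\sigma-2$. On $\{u>0\}$ we have $c\ge\sigma$, and so $v_*/C(M)\le A\le C(M)v_*$. On the cylinder $(0,t_*)\times B_{\sqrt j\,r}$ the hypotheses of {\it Lemma~\ref{LemA2}} thus hold with $\Gamma$ independent of $j$. The set $\{u>0\}$ fills at most a fraction $Cj^{-N/2}$ of this cylinder. For large $j$ we conclude that $W\le3\sigma$, and hence $c\le\frac14$, on the plateau for $\frac34t_*<t<t_*$. Then $\cM\le(\frac14+CM/j)|B''|$, which is a contradiction for large $j$.
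\end{proof}

\subsection*{Unboundedness in infinite time}
\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Fix $\phi\in C_c^\infty(B_{1/2})$ with $0\le\phi\le1$ and $\phi\not\equiv0$. In the $j$-th block take
\[
c_0=e^{-\mu_ct_j}\phi(x/r),\qquad v_*=\Lambda r^2e^{-\mu_vt_j},\qquad v^*=\Theta v_*,
\]
where $\Lambda,\Theta\ge1$ and $\Theta\Lambda r^2\le1$. We shall choose $\Lambda$, then $\Theta$ and $h$, then $r$, and finally $t_j$, so that the bound $c\le M:=j$ on $(0,t_j)\times\Omega$ is impossible. Any sufficiently large $t_j$ will do. We can therefore also make the $C^j$ norms of $c_0$ and $v_0^{1/2}$ in this block less than $2^{-j}$, and the resulting data are smooth.

Assume this bound. Use the time $s=t-t_j\in[-t_j,0]$ and put $\varrho(s)^2=\Lambda r^2e^{\mu_vs}$. Then
\[
\tfrac12\varrho^2\le\bar v\le\varrho^2,\qquad v\le e^{\mu_vs}\ \text{ in }B'',\qquad\cM\le Cr^Ne^{\mu_cs}.
\]
The constants $C(M)$ below are independent of $\Lambda,\Theta,h,r$, and $t_j$.

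\emph{Step 1: finite speed of propagation.} Let $\tau=\tau(M)\le\frac14$ be small. Suppose that $c=0$ up to time $s$ in a ball $B_a(x)$ inside the plateau, and that $W\le S\le2M$ in $(s,s+\tau)\times B_a(x)$. By \eqref{P} we have $P\le k\lambda\tau S\le S/8$ there. The same computation shows that the assumption on $W$ always holds with $S=2M$.

On the set where $u=4W/S-1$ is positive, we have $S/8\le c\le e^kS$. So $A$ is comparable to $\varrho(s)^2S$, and $\tilde F\le C(M)S$. Apply {\it Lemma~\ref{LemA2}} on cylinders of duration one and radius $\varrho(s)S^{1/2}$ which end at $s+\tau$. Here $\Gamma=C(M)$, and $\{u>0\}$ fills a fraction at most $\tau$. We get $W\le S/2$ in the ball of radius $a-\varrho(s)S^{1/2}$. By iteration, $c=0$ up to time $s+\tau$ in the ball of radius $a-C(M)\varrho(s)$.

Start from the balls of radius $r/4$ centred on $\{|x|=3r/4\}$, and sum the losses over the time steps. This is a geometric series. Define $T_0=T_0(M,\Lambda)\ge1$ by $\varrho(-T_0)=r/C(M)$ with a large $C(M)$. Then $c=0$ in $B_{7r/8}\setminus B_{5r/8}$ for $s\le-T_0$. No mass crosses this annulus, so
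\begin{equation}\label{vac}
c=0\quad\text{in }B''\setminus B_{5r/8}\quad\text{for }s\le-T_0 .
\end{equation}
Consequently $v\ge\frac12\Theta\bar ve^{-(\lambda M+\mu_v)T_0}$ on the ridge for all $s\le0$. By \eqref{comp}, a large $\Theta=\Theta(M,T_0)$ ensures $W\le0$ there.

\emph{Step 2: local mass.} Let $s_1\le0$ be the last time up to which $P\le1$ in $B'$. We claim that
\begin{equation}\label{lmass}
\int_{B'\cap B_{\varrho(s)}(x)}c(s')\le C(M)e^{\mu_cs}\min\{\varrho(s),r\}^N\qquad\text{for }s'\le s\le s_1\text{ and all }x .
\end{equation}
For $s\ge-T_0$ this follows from the bound for $\cM$. Let $s<-T_0$. By \eqref{vac} we may continue $c$ and $W$ from the plateau to $\R^N$ by zero. For $a=L\varrho(s)$ with $L\ge1$ put
\[
\mathfrak m=\sup_{s'\le s,\ x}\ e^{-\mu_cs'}a^{-N}\int_{B_a(x)}c(s').
\]
We have $0\le W\le M+1$ and $W\le c+k\lambda\int_{-t_j}^{s'}c$. Hence $\int_{B_{3a}(x)}W(s')\le C\mathfrak me^{\mu_cs'}a^N$. Let $Q$ be the part of $(s'-1,s')\times B_{2a}(x)$ after the initial time. The identity \eqref{chain} for $W^2$, and the bound $A\le C\varrho^2c$, give
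\[
\iint_QA|\nabla W|^2\le C(M)\mathfrak me^{\mu_cs'}a^N,\qquad\iint_QA\le C\varrho(s')^2\mathfrak me^{\mu_cs'}a^N .
\]
So $\iint_Q|q|\le C(M)\varrho(s')\mathfrak me^{\mu_cs'}a^N$. Test \eqref{c} with $e^{-\mu_cs'}$ times a spatial cut-off on the scale $a$, and sum over unit time intervals. This yields $\mathfrak m\le C+C(M)\mathfrak m/L$. Taking $L=2C(M)$ proves \eqref{lmass}.

\emph{Step 3: a pointwise bound.} Let $m$ be the exponent in {\it Lemma~\ref{LemA2}}. Put $\beta=\mu_c/(2m+2)$ and $2\gamma=\beta/(k\lambda+\beta)$, and fix $\sigma\in(0,\frac12)$. We show that, if $\Lambda=\Lambda(M,\sigma)$ is large,
\begin{equation}\label{Wsmall}
W\le\sigma e^{\beta s}\quad\text{in }[-t_j,0]\times B'.
\end{equation}
Suppose that $\sigma'=\sup We^{-\beta s}>\sigma$, the supremum being taken over $(-t_j,s_1)\times B'$. Put $S=\sigma'e^{\beta s}$. By \eqref{P}, $P\le(1-2\gamma)S$. Consider
\[
u=\frac2\gamma\Big(\frac WS-1+\gamma\Big)\le2,
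\]
which is negative initially if $t_j$ is large. On $\{u>0\}$ we have $c\ge\gamma S$. By \eqref{comp}, there
\[
\varrho^2\sigma e^{\beta s}/C(M)\le A\le C(M)\varrho^2,
\]
and the source in the equation for $u$ is at most $C(M)\sigma^{-1}e^{-\beta s}$. On $(s-1,s)\times B_{\varrho(s)}(x)$ we can thus use {\it Lemma~\ref{LemA2}} with $\Gamma=C(M,\sigma)e^{-\beta s}$. By \eqref{lmass}, the rescaled measure of $\{u>0\}$ multiplied by $\Gamma^m$ is at most
\[
C(M,\sigma)\,e^{\mu_cs/2}\min\big\{1,(\Lambda e^{\mu_vs})^{-N/2}\big\}.
\]
For large $\Lambda$ this is at most one for all $s\le0$. Then $u\le1$, that is, $W\le(1-\gamma/2)S$, contrary to the definition of $\sigma'$. So \eqref{Wsmall} holds up to $s_1$, and $P\le\frac12$ up to that time. As $P$ is uniformly Lipschitz in time, $s_1=0$.

\emph{Step 4: the mass balance.} By \eqref{Wsmall}, $c\le e^k\sigma e^{\beta s}$ on the plateau. Together with \eqref{vac} this gives
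\[
\cM'\ge\mu_c\big(1-e^ke^{\beta s}-\eta e^{\mu_vs}\big)\cM-C(M)hr^N\chi_{\{s>-T_0\}} .
\]
Let $\gamma_0=\exp(-\mu_ce^k/\beta-\mu_c\eta/\mu_v)\int\phi$. Integrating, and comparing with the pointwise bounds at $s=0$, we get
\[
\gamma_0-C(M,T_0)h\le r^{-N}\cM(0)\le C\sigma+C(M)h .
\]
We fix $\sigma$ at the outset so that $C\sigma\le\gamma_0/2$. A sufficiently small $h$ then gives the desired contradiction.
\end{proof}

\section{Discussion}\label{discuss}
Neither strong haptotaxis nor fast degradation can force blow-up in finite time in \eqref{hapto}, whatever the dimension. High densities can only be produced where tissue is left, and producing them uses that tissue up. In the examples, unboundedness comes instead from the geometry of $v_0$: thin ridges of relatively dense tissue collect cells from a much larger area. A Lipschitz bound on $v_0^{1/2}$ limits this effect on finite time intervals. Since the tissue regrows, it does not limit it for all time.

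Some questions remain. Our argument gives no useful growth rate for $\|c(t)\|_\infty$. The data in {\it Theorem~\ref{sharp}}(b) vanish on part of $\Omega$, and we do not know whether a bound uniform in time holds when $\inf v_0>0$. The uniqueness problem of \cite{ZSU} is still open, even among bounded solutions.

\appendix
\section{}\label{app}
The following lemmas adapt the classical arguments of De Giorgi and Moser, see \cite{LSU,Moser}. They allow a time-dependent density $E$ and an exceptional set of small capacity.

The underlying domain is $\R^N$ or a sufficiently large dilate of $\Omega$. Let $\Gamma\ge2$ and $\xi\ge0$. Let $\psi=\psi(x)$ take values in $[0,1]$ and satisfy
\[
\int|\nabla\psi|^2+|\{\psi<1\}|\le\xi
\]
on the base of the cylinder considered. The choice $\psi\equiv1$, $\xi=0$ gives pointwise conclusions. For a cut-off function we write $[\zeta]=1+\|\nabla\zeta\|_\infty^2+\|\partial_t\zeta\|_\infty$.

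\begin{Lemma}[Iteration with an error]\label{LemA1}
Suppose that for all $\ell,r\in[\frac12,1]$ and all cut-off functions $\zeta$ for $Q_r$,
\[
\|(u-\ell)_+\psi\zeta\|_V^2\le\Gamma[\zeta]\Big(\iint_{Q_r\cap\{u>\ell\}}\psi^2u^2+\xi\Big).
\]
There is $C_0=C_0(N,\Omega)$ such that
\[
\iint_{Q_1\cap\{u>1/2\}}\psi^2u^2\le\nu_0:=(C_0\Gamma)^{-\frac{N+2}2}\qquad\text{implies}\qquad\iint_{Q_{1/2}\cap\{u>1\}}\psi^2u^2\le\xi .
\]
\end{Lemma}
\begin{proof}
Let $\ell_j=1-2^{-j-1}$, $r_j=\frac12+2^{-j-1}$, and $Y_j=\iint_{Q_{r_j}\cap\{u>\ell_j\}}\psi^2u^2$. We have $|Q_{r_j}\cap\{u>\ell_j\}|\le4Y_j+\xi$, and $u\le2^{j+2}(u-\ell_j)$ on $\{u>\ell_{j+1}\}$. With $\alpha=2/(N+2)$, H\"older's inequality and \eqref{sob} give
\[
Y_{j+1}\le C\Gamma16^j(Y_j+\xi)^{1+\alpha}.
\]
Let $\vartheta=16^{-1/\alpha}$. For large $C_0$, the bounds $Y_j\le\nu_0\vartheta^j$ and $\xi\le\nu_0\vartheta^j$ together imply $Y_{j+1}\le\nu_0\vartheta^{j+1}$. If $\xi=0$, let $j\to\infty$. Otherwise stop at the first $j$ with $\nu_0\vartheta^j<\xi$.
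\end{proof}

In the next two lemmas, $u$ is a bounded solution of $E\partial_tu=\nabla\cdot(A\nabla u)+F$. This means that the identity \eqref{chain} holds for $u$, with $q=A\nabla u$. The \emph{structure conditions} are
\[
1\le E\le\Gamma,\qquad\partial_tE\le\Gamma,\qquad0\le A\le\Gamma .
\]

\begin{Lemma}[Local maximum estimate]\label{LemA2}
On $Q_1\cap\{u>0\}$ assume the structure conditions, $u\le\Gamma$, and $F\le\Gamma$. Let $A\ge1/\Gamma$ on $\{0<u<\frac32,\ \psi>0\}$. There is $m=m(N,\Omega)$ such that
\[
|Q_1\cap\{u>0\}|\le\Gamma^{-m}\qquad\text{implies}\qquad|Q_{1/2}\cap\{u>1\}|\le2\xi .
\]
\end{Lemma}
\begin{proof}
Take $\Phi=(u-\ell)_+^2$ and the test function $\psi^2\zeta^2$ in \eqref{chain}. This gives
\[
\sup_t\int(u-\ell)_+^2\psi^2\zeta^2+\iint A|\nabla(u-\ell)_+|^2\psi^2\zeta^2\le C\Gamma^3[\zeta]\Big(\iint_{Q_r\cap\{u>\ell\}}\psi^2+\xi\Big).
\]
So $\min\{u,\frac32\}$ satisfies the hypothesis of {\it Lemma~\ref{LemA1}} with $C\Gamma^4$ in place of $\Gamma$.
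\end{proof}

\begin{Lemma}[Expansion of positivity]\label{LemA3}
For each $\Gamma$ and $\nu>0$ there are $\sigma,\theta\in(0,\frac14)$ and $C_*$ with the following property. Let $u\ge0$ in $Q_2$. On $\{u<1\}$ assume the structure conditions and $F\ge-\Gamma(u+\sigma)$. Let $A\ge1/\Gamma$ on $\{\sigma<u<1,\ \psi>0\}$. Then
\[
|Q_1\cap\{u\ge1\}|\ge\nu\qquad\text{implies}\qquad|Q_\theta\cap\{u<2\sigma\}|\le C_*\xi .
\]
\end{Lemma}
\begin{proof}
Here $C$ depends on $\Gamma$ and $\nu$, but not on $\sigma$. Let
\[
\Phi(u)=\int_u^\infty\Big(\frac1{s+\sigma}-\frac1{1+\sigma}\Big)_+ds,\qquad\Lambda=\Phi(0).
\]
Then $\Lambda\to\infty$ as $\sigma\to0$, and $\Phi(4\sigma)\ge\Lambda-\ln5$. Also $\Phi''\ge\Phi'^2$ and $F\Phi'\le\Gamma$. We may assume $\Lambda^2\xi\le1$, since otherwise the claim holds with $C_*=\Lambda^2|Q_1|$. For a fixed spatial cut-off $\zeta$, \eqref{chain} gives
\begin{equation}\label{logA}
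\frac d{dt}\int E\Phi(u)\zeta^2+\frac12\int A|\nabla\Phi(u)|^2\zeta^2\le\Gamma\int\Phi(u)\zeta^2+C .
\end{equation}
Hence $g=\psi\min\{\Phi(u),\Phi(\sigma)\}$ satisfies $\iint_{Q_1}|\nabla g|^2\le C\Lambda$.

Choose $\theta<\frac14$ with $16\theta^2|B_1|\le\nu$. The times $s\in(-1,-4\theta^2)$ with $|B_1\cap\{u(s)\ge1\}|\ge\nu/2$ form a set of measure at least $\nu/(4|B_1|)$. At one of them $\int_{B_1}|\nabla g|^2\le C\Lambda$, and the Poincar\'e inequality gives $\int_{B_1}g\le C\Lambda^{1/2}$. Since $\Phi(u)\le g+\ln2+\Lambda\chi_{\{\psi<1\}}$, the same bound holds for $\int_{B_1}\Phi(u(s))$. By \eqref{logA} and the Gronwall lemma, $\int_{B_{1/2}}\Phi(u(t))\le C\Lambda^{1/2}$ for all $t>s$. Therefore
\[
|Q_{2\theta}\cap\{u<4\sigma\}|\le C\Lambda^{-1/2}.
\]
For small $\sigma$, {\it Lemma~\ref{LemA2}} applies to $2-u/(2\sigma)$ on $Q_{2\theta}$ and gives the claim.
\end{proof}

\end{document}
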